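\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\begin{document}
\title[Wedges with minimal edge]{A Burns-Krantz type theorem for wedges with minimal edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The boundary counterpart of {\sc Cartan}'s uniqueness theorem is due to
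{\sc Burns} and {\sc Krantz} \cite{BK94}:

\medskip
{\em The identity is the only holomorphic self-map of a smoothly bounded strongly
pseudoconvex domain that has the form $Z+o(|Z-p|^3)$ at a boundary point $p$.}
\medskip

Convex domains were later treated, with larger exponents, by {\sc Huang} \cite{H95} and
{\sc Zimmer} \cite{Z22}, and nontangential versions were studied by {\sc Rong} \cite{R23}.
Recently {\sc Lou-Qiao-Wang-Zhong} \cite{LQWZ} obtained the exponent $3$ at Dini-smooth
boundary points of all bounded domains. Their proof rests on the iterates of the map.

Iterates are not available in the local problem, where the map is only a germ at $p$ and its
source and target may differ. This problem was introduced by
{\sc Baracco-Zaitsev-Zampieri} \cite{BZZ06}. They consider germs $f\colon U\to V$ between
wedges with a common generic edge $M$. They state the same rigidity when the Levi form $L$ of
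$M$ at $p$ and the directional cones $\G_U,\G_V$ satisfy
\begin{gather}
L(v,v)\in\G_U\ \text{ for some } v;\label{inner}\\
\xi\cdot L \text{ is positive definite and } \xi>0 \text{ on } \overline{\G}_V\setminus\{0\}
\text{ for some conormal } \xi.\label{outer}
\end{gather}
(See \S\ref{preli} for the definitions.) Their argument needs a third condition: the proof of
\cite[Lemma~4.3]{BZZ06} takes small stationary discs to have defect zero.
{\sc Tumanov} \cite{T20} showed that such discs exist if $M$ is {\em Levi generating}, i.e.\ if
the vectors $L(v,v)$ span the normal space. Without some assumption of this kind
\cite[Theorem~2.2]{BZZ06} fails, see Example~\ref{flat}.

In this paper we remove condition \eqref{inner} altogether, and we replace the Levi generating
condition by minimality.

\begin{Thm}\label{A}
Let $M\subset\C^N$ be a smooth generic submanifold which is minimal at all points near $p\in M$,
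for instance of finite type at $p$. Let $U$ be an arbitrary wedge with edge $M$ at $p$, and let
$V$ be a wedge with edge $M$ at $p$ satisfying \eqref{outer}. If a germ at $p$ of a holomorphic
map $f\colon U\to V$ satisfies
\begin{equation}\label{contact}
f(Z)=Z+o(|Z-p|^3)\quad\text{as } Z\to p \text{ nontangentially},
\end{equation}
then $f(Z)\equiv Z$. It suffices that \eqref{contact} holds in any one open cone in $U$ with
vertex $p$, however thin.
\end{Thm}

Here $U$ need not contain any small disc attached to $M$. Also the codimension $d$ and the CR
dimension $n\ge1$ are unrelated, whereas Levi generating manifolds have $d\le n^2$.
For real-analytic edges the hypothesis on $M$ is necessary and sufficient.

\begin{Thm}\label{B}
Let $M$ be real-analytic and let $U,V$ be wedges with edge $M$ at $p$. Assume that $\G_V$ is
convex, satisfies \eqref{outer} and contains $\overline\G_U\setminus\{0\}$. Then the identity is
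the only germ $f\colon U\to V$ satisfying \eqref{contact} if and only if $M$ is minimal at $p$.
If $M$ is not minimal at $p$, then for every $k$ there is a germ $f\ne\id$ with
$f(Z)=Z+O(|Z-p|^k)$.
\end{Thm}

This theorem and {\sc Tumanov}'s extension theorem \cite{T88} suggest that minimality at the
single point $p$ should suffice for smooth edges as well. That is false.

\begin{Thm}\label{Cex}
There exist a smooth generic submanifold $M\subset\C^3$ of codimension $2$ which is minimal at
$0$, wedges $U,V$ with edge $M$ at $0$, where $V$ satisfies \eqref{outer}, and a germ of a
holomorphic map $f\colon U\to V$, $f\ne\id$, with $f(Z)=Z+O(|Z|^{3+\eps})$ for some $\eps>0$.
\end{Thm}

Finally, if source and target share a strongly pseudoconvex face, nothing has to be assumed
about the edge, which may even be totally real. In particular, the statement of
\cite[Theorem~1.1]{BZZ06} on self-maps holds for all the corners of \cite[Example~2.1]{BZZ06}.

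\begin{Thm}\label{corner}
Let $\rho_1,\dots,\rho_m$, $1\le m\le N$, $N\ge2$, be smooth real functions vanishing at
$p\in\C^N$ with $\partial\rho_1\wedge\dots\wedge\partial\rho_m\neq0$. Assume that
$\{\rho_1<0\}$ is strongly pseudoconvex at $p$. Then every germ at $p$ of a holomorphic map from
$\{\rho_1<0,\dots,\rho_m<0\}$ to $\{\rho_1<0\}$ satisfying \eqref{contact} is the identity.
\end{Thm}

We do not treat weakly pseudoconvex targets, nor self-maps of general wedges with nonminimal edge.

As in \cite{BZZ06}, we pair $f-\id$ with the lifts of the stationary discs of {\sc Lempert}
\cite{L81} and {\sc Tumanov} \cite{T01}. Two further steps are needed. A rank computation shows
that minimality produces stationary discs of defect zero (\S\ref{discs}). A Harnack type
inequality then carries the third order contact from $U$ to these discs with no loss in the
exponent (\S\ref{one} and \S\ref{uniq}).

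\section{Preliminaries and generalizations}\label{preli}

Smooth means $C^\infty$. We take coordinates $Z=(z,w)=(x+iy,w)\in\C^d\times\C^n$ in which $p=0$ and
\[
M=\{r=0\},\qquad r=y-h(x,w),\qquad h(0)=0,\quad dh(0)=0 .
\]
Put $\pr Z=(x,w)\in T_0M$. The normal and conormal spaces at $0$ are identified with $\R^d$, and
$L(v,v)=\sum h_{w_j\bar w_k}(0)v_j\bar v_k$. We use the $d\times N$ matrix
\[
\theta=2\partial r=(-iI-h_x,\,-2h_w),\qquad\text{so that}\quad \Re\big(\theta(Z)Y\big)=dr_Z(Y).
\]
For $q\in M$ it maps $T_qM$ onto $i\R^d$, with kernel $T^c_qM=T_qM\cap iT_qM$.

The manifold $M$ is {\em minimal} at $q$ if no submanifold $S\subset M$ through $q$ with
$\dim S<\dim M$ satisfies $T^cM|_S\subset TS$. It is of {\em finite type} at $q$ if the sections
of $T^cM$ and their iterated brackets span $T_qM$. Finite type is an open condition which implies
minimality, and for real-analytic $M$ the two notions coincide \cite[\S1.5]{BER99}.

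Cones in $\R^d$ are nonempty, open and connected, and omit $0$. We write $\G'\ll\G$ for
$\overline{\G'}\setminus\{0\}\subset\G$, and we set
\[
W(\G,\eps)=\{Z:\ |\pr Z|<\eps,\ |r(Z)|<\eps,\ r(Z)\in\G\}.
\]
Following \cite{BZZ06}, a domain $W$ is a {\em wedge with edge $M$ at $0$ and directional cone}
$\G$ if, whenever $\G'\ll\G\ll\G''$, there is $\eps>0$ such that $W(\G',\eps)\subset W$ and
$r(Z)\in\G''$ for all $Z\in W$ with $|Z|<\eps$. A {\em germ} at $0$ of a holomorphic map $U\to V$
is given by a holomorphic map $f\colon U'\to V$, where $U'\subset U$ is a wedge with the same
edge and cone, such that $f(Z)\to0$ as $Z\to0$. No regularity is assumed at other points of $M$.
The approach $Z\to0$ is {\em nontangential} if $r(Z)/|Z|$ stays in a compact subset of $\G_U$.

\begin{Exa}\label{flat}
Let $M=\{y_1=|w|^2,\ y_2=0\}\subset\C^3$ and
\[
U=\{y_1-|w|^2>|y_2|\},\qquad V=\{2(y_1-|w|^2)>|y_2|\}.
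\]
Both cones satisfy \eqref{inner} and \eqref{outer}. Nevertheless $(z_1,z_2+z_2^4,w)$ sends $U$
into $V$ near $0$.
\end{Exa}

\begin{Exa}
The map $(z,w)/(1-z^2)$ sends $D=\{y>|w|^2\}\subset\C^2$ into itself. Taking products, we see
that $o$ cannot be replaced by $O$ in \eqref{contact}, in any codimension. The pair
$U=D\times D$, $V=D\times\C^2$ shows that $\overline\G_V\setminus\{0\}$ cannot be replaced by
$\G_V$ in \eqref{outer}, since the second component of a map is then arbitrary.
\end{Exa}

We prove Theorem~\ref{A} in a stronger form, where contact is required only along a sequence of
scales.

\begin{Thm}\label{main}
Let $M,U,V$ be as in Theorem~{\rm\ref{A}} with $p=0$, and let $f\colon U\to V$ be a germ of a
holomorphic map. Suppose that for some open ball $B_0\subset\C^N$ and some sequence
$\delta_k\downarrow0$ the map $f$ is defined on the balls $\delta_kB_0$ and
\begin{equation}\label{balls}
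\sup_{\delta_kB_0}|f-\id|=o(\delta_k^3).
\end{equation}
Then $f(Z)\equiv Z$.
\end{Thm}

After shrinking $B_0$, condition \eqref{balls} is preserved by a change of coordinates tangent
to the identity. We use such a change to make the target convex.

\begin{Lem}\label{convex}
Let $V$ and $\xi$ satisfy \eqref{outer}. After a holomorphic change of coordinates tangent to
the identity, there are a ball $B$ about $0$, a neighborhood $\Xi$ of $\xi$ and $c>0$ with the
following properties. For $\nu\in\Xi$ the real Hessian of $\nu\cdot h$ is positive definite on
$\pr B$. Moreover, $(M\cup V)\cap B$ lies in the compact convex set
\[
\cC=\{Z:\ \Re\big(\nu\theta(q)(Z-q)\big)\ge c|Z-q|^2\ \text{ for all } q\in M\cap B,\ \nu\in\Xi\}.
\]
\end{Lem}

\begin{proof}
Write the quadratic part of $\xi\cdot h$ as $|x|^2+\xi\cdot L(w,w)+\Re Q(x,w)$, where $Q$ is a
holomorphic quadratic form. Choose $\gamma\in\R^d$ with $\xi\cdot\gamma=1$. Replacing $z$ by
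$z-i\gamma Q(z,w)$ removes $\Re Q$. Then $\nu\cdot h$ is uniformly convex near $0$ for $\nu$
near $\xi$. By \eqref{outer} we also have $\nu\cdot r\ge c'|r|$ on $M\cup V$ near $0$. Hence
\begin{align*}
\nu\cdot dr_q(Z-q)&=\nu\cdot r(Z)+\nu\cdot\big(h(\pr Z)-h(\pr q)-dh_{\pr q}(\pr Z-\pr q)\big)\\
&\ge c'\big(|r(Z)|+|\pr Z-\pr q|^2\big)\ge c|Z-q|^2 .
\end{align*}
The set $\cC$ is an intersection of closed balls.
\end{proof}

These coordinates and the set $\cC$ are fixed in \S\S\ref{discs}--\ref{proofs}.

\section{One-dimensional estimates}\label{one}

Let $\D$ be the unit disc and $\HH$ the upper half-plane. The first statement is a linear form
of the Burns-Krantz lemma in which a simple pole is allowed.

\begin{Pro}\label{pole}
Let $\zeta g(\zeta)$ be bounded and holomorphic in $\D$, with $\Re g\ge0$ almost everywhere on
$\partial\D$. If $g(s_k)=o((1-s_k)^3)$ for some sequence $s_k\uparrow1$, then $\Re g=0$ almost
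everywhere on $\partial\D$.
\end{Pro}

\begin{proof}
Let $A$ be the residue of $g$ at $0$. The function $g-A/\zeta+\bar A\zeta$ is bounded and
holomorphic, and has the same real part as $g$ on $\partial\D$. For $0<s<1$ put
$\sigma=(1-s)^2/s$. Then $|\zeta-s|^2=s(|\zeta-1|^2+\sigma)$ on $\partial\D$, and the Poisson
formula gives
\[
\frac{s\Re g(s)}{1-s^2}=J(\sigma):=\Re A+\frac1{2\pi}\int_{\partial\D}
\frac{\Re g(\zeta)}{|\zeta-1|^2+\sigma}\,|d\zeta| .
\]
The function $J$ is convex and nonincreasing, and $J(\sigma_k)=o(\sigma_k)$. Thus $J(0+)=0$ and
$J\le0$. By convexity, $J(\sigma)/\sigma\ge\lim J(\sigma_k)/\sigma_k=0$. So $J$ is constant,
which forces $\Re g=0$ almost everywhere.
\end{proof}

For bounded holomorphic functions, an order of vanishing in one cone gives in general only a
smaller order in another cone. A sign condition on the edge prevents this loss, as one sees by
restricting to a rational curve.

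\begin{Pro}\label{harnack}
Let $\alpha,\beta\in\HH^m$ and let $O\Subset\HH^m$ be a neighborhood of $\alpha$. Put
$Q_\delta=\{t\in\overline\HH{}^m:|t|\le\delta^{1/2}\}$. There is a constant $C$ such that
\[
|H(\delta\beta)|\le C\Big(\sup_{\delta O}|H|+\delta^4\sup_{Q_\delta}|H|\Big)
\]
for all small $\delta>0$ and all $H$ holomorphic near $Q_\delta$ with $\Re H\ge0$ on
$Q_\delta\cap\R^m$.
\end{Pro}

\begin{proof}
Take M\"obius maps $\varphi_j$ of $\D$ onto $\HH$ with $\varphi_j(0)=\alpha_j$, and fix
$\zeta_1$ with $\max_j|\varphi_j^{-1}(\beta_j)|<\zeta_1<1$. Choose automorphisms $a_j$ of $\D$
with $\zeta_1a_j(\zeta_1)=\varphi_j^{-1}(\beta_j)$, and set
$R_j(\zeta)=\varphi_j(\zeta a_j(\zeta))$. The rational map $R\colon\D\to\HH^m$ satisfies
$R(0)=\alpha$ and $R(\zeta_1)=\beta$. It is real on $\partial\D$ except on a finite set $\Sigma$
of simple poles. Hence $|R|\le C_0/\operatorname{dist}(\cdot,\Sigma)$ on $\overline\D$.

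Fix $0<\eta<\zeta_1/2$ such that $R(\zeta)\in O$ for $|\zeta|\le2\eta$. On the closure of
\[
\Omega=\{\eta<|\zeta|<1,\ \operatorname{dist}(\zeta,\Sigma)>C_0\delta^{1/2}\}
\]
consider the holomorphic function
\[
\widetilde H(\zeta)=H(\delta R(\zeta))\prod_{\sigma\in\Sigma}
\big((\zeta-\sigma)(\zeta^{-1}-\bar\sigma)\big)^4 .
\]
The product is nonnegative on $\partial\D$ and is $O(\delta^4)$ on the small arcs around
$\Sigma$. We may assume $H\not\equiv0$. Let $\kappa$ be a large fixed multiple of
$\sup_{\delta O}|H|+\delta^4\sup_{Q_\delta}|H|$. Then $|\widetilde H(2\eta)|\le\kappa$, and
$\Re\widetilde H\ge-\kappa$ on $\partial\Omega$, hence in $\Omega$. So $2+\widetilde H/\kappa$
has positive real part on the fixed annulus $\eta<|\zeta|<(1+\zeta_1)/2$ and has modulus at most
$3$ at $2\eta$. Such functions are uniformly bounded at $\zeta_1$, and the estimate follows.
\end{proof}

\section{Stationary discs}\label{discs}

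An analytic disc $\Phi=(z,w)\colon\overline\D\to\C^N$ with $\Phi(\partial\D)\subset M$ is
{\em stationary}, with {\em multiplier} $\nu\colon\partial\D\to\R^d\setminus\{0\}$ and {\em lift}
$\Phi^*=\nu\,\theta(\Phi)$, if $\zeta\Phi^*(\zeta)$ extends holomorphically to $\D$. We work in
the H\"older class $C^{12,1/2}(\partial\D)$ and denote by $\nu_1$ the first Fourier coefficient
of $\nu$. The next lemma is a form of {\sc Tumanov}'s existence theorem \cite{T01}. We include
the proof because $M$ need not be Levi generating.

\begin{Lem}\label{family}
There is a family of stationary discs with multipliers $(\Phi_{q,\tau},\nu_{q,\tau})$, depending
smoothly on $q\in M$ and $\tau=(v,\lambda)\in\C^n\times\C^d$ near $0$ and equal to $(0,\xi)$ for
$(q,\tau)=0$, such that
\[
\Phi(1)=q,\qquad \nu(1)=\xi,\qquad w'(0)=v,\qquad \nu_1=\lambda .
\]
For $q=0$ we have $\Phi(\zeta)=(0,(\zeta-1)v)+O(|\tau|^2)$ in $C^{12,1/2}$.
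\end{Lem}

\begin{proof}
Let $T_1$ be harmonic conjugation normalized to vanish at $1$, and let $\Pi$ be the projection
onto the strictly negative Fourier modes. For real $x,\nu$ and holomorphic $w$ consider the
smooth map sending $(x,w,\nu)$ to the three blocks
\[
x+T_1h;\qquad \big(\Pi(\zeta\nu h_w),\,w(1),\,w'(0)\big);\qquad
\big(\Pi(\zeta\nu(iI+h_x)),\,\nu(1),\,\nu_1\big),
\]
where $h$ and its derivatives are evaluated at $(x,w)$. The map $\Phi=(x+ih,w)$ is a stationary
disc with multiplier $\nu$ exactly when the first block is constant and both $\Pi$-terms vanish.
The differential at $(0,0,\xi)$ is block triangular, with diagonal blocks
\[
\dot x;\qquad \big(\Pi(\zeta A\overline{\dot w}),\,\dot w(1),\,\dot w'(0)\big);\qquad
\big(i\Pi(\zeta\dot\nu),\,\dot\nu(1),\,\dot\nu_1\big),
\]
where $A=\xi\cdot h_{w\bar w}(0)$ is invertible. The $\Pi$-terms prescribe the modes of $\dot w$
and $\dot\nu$ of order at least $2$, and the other entries prescribe the remaining modes. So
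each block is an isomorphism and the inverse function theorem applies. For $q=0$ the linearized
equations give $\dot x=0$ and $\dot w=(\zeta-1)v$, which is the last assertion.
\end{proof}

All parameters are taken so small that $\Phi(\partial\D)\subset B$ and
$\nu(\partial\D)\subset\Xi$. Let $D(\Phi)$ be the space of all $\mu\in C^{1/2}(\partial\D,\R^d)$
such that $\mu\,\theta(\Phi)$ extends holomorphically to $\D$. Its dimension $\df\Phi$ is the
{\em defect} of $\Phi$ \cite{T88,BRT94}. Constant discs have defect $d$. For $\mu\in D(\Phi)$
the function $\mu-i\mu h_x$ extends holomorphically, so $\mu-T_1(\mu h_x)$ is constant. Since
$h_x$ is small in $C^{1/2}$ along $\Phi$, it follows that
\begin{equation}\label{nozero}
\text{a nonzero element of $D(\Phi)$ vanishes nowhere on $\partial\D$.}
\end{equation}

Write $\Phi_\tau=\Phi_{0,\tau}$ and define
\[
E_0(\tau)=\Phi_\tau(-1)\in M,\qquad E_1(\tau)=i\Phi_\tau'(1)\in T_0M .
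\]
At discs of defect zero such evaluation maps were studied in \cite{T01,ST07}. We need their
rank at defective discs too. For $E_0$ it turns out to be the same as on the space of all
attached discs, cf.\ \cite{T88,BRT94}.

\begin{Pro}\label{rank}
The image of $dE_0(\tau)$ has codimension $\df\Phi_\tau$ in $T_{E_0(\tau)}M$ and contains
$T^c_{E_0(\tau)}M$. The image of $dE_1(\tau)$ has codimension at most $\df\Phi_\tau$ in $T_0M$.
\end{Pro}

\begin{proof}
Let $u,\dot\nu,u^*$ be the derivatives of $\Phi,\nu,\Phi^*$ in a direction $\dot\tau\in\C^N$.
They vanish at $1$, and $u$ and $\zeta u^*$ extend holomorphically. On $\partial\D$ we have
$u^*=\dot\nu\,\theta(\Phi)+\nu\,d\theta_\Phi(u)$ and $u\in T_\Phi M$. Therefore
\begin{equation}\label{second}
\Re(u^*u)=-\nu\cdot\operatorname{Hess}h(\pr u,\pr u)\le-c'|u|^2
\end{equation}
with $c'>0$. With $\zeta=e^{it}$, consider the real linear maps
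\[
A_0\dot\tau=\big(u(-1),\dot\nu(-1)\big),\qquad
A_1\dot\tau=\big(\partial_tu,\partial_t\dot\nu\big)\big|_{t=0}.
\]
Their targets $T_{\Phi(-1)}M\times\R^d$ and $T_0M\times\R^d$ have the same dimension $2N$ as
their source.

Put $\omega_0=\sin t$ and $\omega_1=1-\cos t$. Then $\zeta\omega_j$ is a quadratic polynomial
with both zeros on $\partial\D$. If $A_j\dot\tau=0$, then $u$, $\dot\nu$ and hence $u^*$ vanish
at these zeros, counted with multiplicity. Thus
\[
\frac{u}{\omega_j}=\frac{\zeta u}{\zeta\omega_j},\qquad
\frac{u^*}{\omega_j}=\frac{\zeta u^*}{\zeta\omega_j}
\]
are holomorphic in $\D$ and $C^1$ on $\overline\D$, and the first one vanishes at $0$. So
$u^*u/\omega_j^2$ has mean value zero on $\partial\D$, and \eqref{second} gives $u=0$.
Consequently $\dot\nu/\omega_j\in D(\Phi)$. Since $(u,\dot\nu)$ determines $\dot\tau$, we obtain
$\dim\ker A_j\le\df\Phi$. Hence the images of $A_j$ and of its first component $dE_j$ have
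codimension at most $\df\Phi$.

Now let $\dot\tau$ be arbitrary and $\mu\in D(\Phi)$. The holomorphic function
$\mu\theta(\Phi)u$ is purely imaginary on $\partial\D$ and vanishes at $1$, so it is zero. Thus
the image of $dE_0$ is annihilated by the functionals $\Im\big(\mu(-1)\theta(\Phi(-1))\big)$ on
$T_{\Phi(-1)}M$. By \eqref{nozero} they form a space of dimension $\df\Phi$. The image is
therefore equal to their common kernel, which contains $T^c_{\Phi(-1)}M$.
\end{proof}

\begin{Cor}\label{nondef}
If $M$ is minimal at all points near $0$, there are arbitrarily small $\tau$ such that
$\df\Phi_\tau=0$. For such $\tau$ the disc $\Phi_\tau$ is nonconstant and $E_1$ is a submersion
at $\tau$.
\end{Cor}

\begin{proof}
In a given neighborhood of $0$ choose $\tau$ where the rank of $E_0$ is largest. The rank is
constant near $\tau$, so $E_0$ maps a neighborhood of $\tau$ onto a submanifold $S\subset M$. By
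Proposition~\ref{rank}, $S$ has codimension $\df\Phi_\tau$ and $T^cM|_S\subset TS$. Minimality
at $E_0(\tau)$ gives $\df\Phi_\tau=0$. The same proposition then shows that $dE_1(\tau)$ is onto.
\end{proof}

We have $\xi\cdot y\ge c|Z|^2$ on $\cC$. If $\Phi_\tau$ is nonconstant, the Hopf lemma for the
harmonic function $\xi\cdot y(\Phi_\tau)$ therefore gives
\begin{equation}\label{hopf}
\xi\cdot x(E_1(\tau))=-\xi\cdot y(\Phi_\tau'(1))>0 .
\end{equation}

\section{Extension to a wedge reaching the stationary discs}\label{ext}

Let $f$ be as in Theorem~\ref{main}. The open set $y(B_0)$ lies in $\overline\G_U$, hence meets
$\G_U$. Passing to a smaller ball, we assume that the center $Z_0$ of $B_0$ satisfies
$\gamma_0:=y(Z_0)\in\G_U$. By \eqref{balls} and Lemma~\ref{convex} we have $\xi\cdot y\ge0$ on
$B_0$, so $\xi\cdot\gamma_0>0$. Fix a convex cone $\G_0\ll\G_U$ containing $\gamma_0$. Then
$f(W(\G_0,\eps_0))\subset\cC$ for small $\eps_0$.

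The two statements below adapt the approximation theorem of {\sc Baouendi-Treves} \cite{BT81}
and the edge-of-the-wedge theorem of {\sc Ajrapetyan-Henkin} \cite{AH81}, keeping track of the
range of $f$.

\begin{Lem}\label{approx}
There are $\eps>0$ and entire maps $P_j$ which converge to $f$ on $W(\G_0,\eps)$ and satisfy
$\sup_K\operatorname{dist}(P_j,\cC)\to0$, where $K=\overline{W(\G_0,\eps)}$.
\end{Lem}

\begin{proof}
For large $j$ the map $f_j(z,w)=f(z+i\gamma_0/j,w)$ is holomorphic near
$\overline{W(\G_0,\eps_0/2)}$ with values in $\cC$. It suffices to approximate each $f_j$
uniformly on $K$, with $\eps$ independent of $j$.

Fix a small $\varrho>0$. For $\sigma\in\overline\G_0\times\R^n$ with $|\sigma|\le\varrho$, the set
\[
M_\sigma=\{Z:\ (r(Z),\Im w)=\sigma,\ |\Re Z|\le\varrho\}
\]
is a graph over a ball in $\R^N$ with Lipschitz constant at most $1/4$. Put
\[
I_{s,\sigma}(Z)=(s/\pi)^{N/2}\int_{M_\sigma}f_j(Y)\,e^{-s\sum(Z_l-Y_l)^2}\,
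dY_1\wedge\dots\wedge dY_N .
\]
Let $\eps$ be much smaller than $\varrho$, let $Z\in K$, and define $\sigma$ by $Z\in M_\sigma$.
The Gaussian kernel is an approximate identity on $M_\sigma$, so $I_{s,\sigma}(Z)\to f_j(Z)$
uniformly on $K$ as $s\to\infty$. By Stokes' formula on $\bigcup_{0\le t\le1}M_{t\sigma}$, the
difference $I_{s,\sigma}(Z)-I_{s,0}(Z)$ is an integral over the part where $|\Re Y|=\varrho$.
There $\Re\sum(Z_l-Y_l)^2\ge\varrho^2/2$. Hence the entire maps $I_{s,0}$ converge to $f_j$
uniformly on $K$.
\end{proof}

The set $K$ contains a neighborhood of $0$ in $M$. By Corollary~\ref{nondef} we can fix $\tau_*$
with $\df\Phi_{\tau_*}=0$, so small that $\Phi_{q,\tau}(\partial\D)\subset K$ for all $(q,\tau)$
near $(0,\tau_*)$. These discs lie in the polynomial hull $\widehat K$. Put
$\gamma_1=x(E_1(\tau_*))$.

\begin{Pro}\label{hull}
The hull $\widehat K$ contains a wedge $W=W(\G,\eps')$, where $\G$ is a convex cone containing
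$\gamma_0$ and $\gamma_1$.
\end{Pro}

\begin{proof}
Restrict $\tau$ to a $d$-dimensional affine subspace through $\tau_*$ on which $x\circ E_1$ is a
local diffeomorphism. The map
\[
(q,\tau,s)\mapsto\big(\pr\Phi_{q,\tau}(e^{-s}),\ s^{-1}r(\Phi_{q,\tau}(e^{-s})),\ s\big)
\]
is $C^1$ up to $s=0$. It sends $(0,\tau_*,0)$ to $(0,\gamma_1,0)$, with invertible differential
there. By the inverse function theorem and the definition of $K$, there is $\eta>0$ such that
$\widehat K$ contains all $Z$ with
\begin{equation}\label{two}
|\pr Z|\le\eta,\qquad r(Z)=s(\gamma_j+e),\quad 0\le s\le\eta,\quad |e|\le2\eta,\quad j\in\{0,1\}.
\end{equation}
By \eqref{hopf} we may assume that $\xi$ has a positive lower bound on the $\eta$-neighborhood of
the segment $[\gamma_0,\gamma_1]$. Let $\G$ be the convex cone spanned by this neighborhood.

Take smooth functions $\chi_0,\chi_1\ge0$ on $\partial\D$ with disjoint supports and mean value
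$1$. For $0\le l\le1$ and $|e|\le2\eta$ put
$b=(1-l)\chi_0(\gamma_0+e)+l\chi_1(\gamma_1+e)$. Let $T_0$ be harmonic conjugation with mean
value zero. For small $(x^0,w^0)$ and small $s>0$, Bishop's equation
\[
x=x^0-T_0\big(h(x,w^0)+sb\big)
\]
has, by contraction in $C^{1/2}$, a solution $x=x^0+O(s)$ depending continuously on the data. The
analytic disc $(x+ih(x,w^0)+isb,\,w^0)$ has its boundary in the set \eqref{two}, so its center
$Z$ lies in $\widehat K$. Since $x-x^0$ has mean value zero,
\[
\pr Z=(x^0,w^0),\qquad r(Z)=s\big((1-l)\gamma_0+l\gamma_1+e+O(s)\big).
\]
By Brouwer's theorem, $e+O(s)$ takes every value of norm less than $\eta$ when $s$ is small.
Hence these centers cover $W(\G,\eps')$ for some $\eps'>0$.
\end{proof}

Since $\cC$ is convex, $\operatorname{dist}(P_j,\cC)\to0$ uniformly on $\widehat K$ as well.
After passing to a subsequence, the $P_j$ converge on $W$ to a holomorphic map
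\begin{equation}\label{F}
F\colon W\to\cC,\qquad F=f\ \text{ on } W\cap W(\G_0,\eps).
\end{equation}
In particular $F$ satisfies \eqref{balls}, once $B_0$ is shrunk about its center $Z_0$.

\section{Uniqueness along stationary discs}\label{uniq}

The following is a variant of \cite[Proposition~6.1]{BZZ06}.

\begin{Pro}\label{fix}
Let $\Phi=\Phi_\tau$ and let $G\colon\D\to\cC$ be holomorphic. If $g=\Phi^*(G-\Phi)$ satisfies
$g(e^{-\delta_k})=o(\delta_k^3)$, then $G\equiv\Phi$.
\end{Pro}

\begin{proof}
The boundary values of $G$ lie in $\cC$. Thus $\Re g\ge c|G-\Phi|^2$ almost everywhere on
$\partial\D$, and Proposition~\ref{pole} applies.
\end{proof}

The disc need not meet the balls $\delta_kB_0$. We show that the scalar function $g$
nevertheless inherits the order of contact.

\begin{Pro}\label{transfer}
Let $F$ be as in \eqref{F}, and let $\Phi=\Phi_\tau$ satisfy $x(E_1(\tau))\in\G$. Then
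\[
\Phi^*(\zeta)\big(F(\Phi(\zeta))-\Phi(\zeta)\big)=o(\delta_k^3)\qquad\text{at } \zeta=e^{-\delta_k}.
\]
\end{Pro}

\begin{proof}
Put $a=E_1(\tau)$ and write $Z_0=\pr Z_0+ia_0$, where $a_0=(\gamma_0,0)\in T_0M$. Both $a$ and
$a_0$ lie in the open convex set $\{e\in T_0M:x(e)\in\G\}$. Choose $e_1,\dots,e_m$ in this set
whose convex hull has $a$ and $a_0$ as interior points. Then the $e_j$ span $T_0M$, and $a$ and
$a_0$ are combinations of them with positive coefficients. Hence
\[
a=\sum b_je_j,\quad b_j>0,\qquad\qquad Z_0=\sum\alpha_je_j,\quad \alpha_j\in\HH .
\]
Let $\ell$ be a real linear form on $\R^m$ with $\ell(b)=1$. For small $t\in\R^m$ define
$\psi(t)\in M$ and a conormal $\psi^*(t)$ by
\[
\pr\psi(t)=\pr\Phi(e^{i\ell(t)})-\ell(t)a+\sum t_je_j,\qquad
\psi^*(t)=\nu(e^{i\ell(t)})\,\theta(\psi(t)).
\]
Then $\psi(sb)=\Phi(e^{is})$ and $\psi^*(sb)=\Phi^*(e^{is})$ for real $s$. Let $\Psi,\Psi^*$ be
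the Taylor polynomials of $\psi,\psi^*$ of degree $10$ at $0$, regarded as holomorphic maps on
$\C^m$. We have $\Psi(t)=\sum t_je_j+O(|t|^2)$. Since $\Phi(e^{is})$ and $\Phi^*(e^{is})$ are
holomorphic for $\Im s>0$ and $C^{12}$ up to the real axis,
\begin{equation}\label{taylor}
\Psi(i\delta b)=\Phi(e^{-\delta})+O(\delta^{11}),\qquad
\Psi^*(i\delta b)=\Phi^*(e^{-\delta})+O(\delta^{11}).
\end{equation}

Let $\delta=\delta_k$ and $\Psi_\delta=\Psi+(i\delta^5\gamma_0,0)$. For $t\in Q_\delta$ we have
$r(\Psi(\Re t))=O(\delta^{11/2})$, and therefore
\[
r(\Psi_\delta(t))=\sum(\Im t_j)\,x(e_j)+\delta^5\gamma_0
+O\big(\delta^{1/2}(|\Im t|+\delta^5)\big).
\]
The convex hull of $\gamma_0$ and the $x(e_j)$ is compact in $\G$. So
$\Psi_\delta(Q_\delta)\subset W$ for large $k$, and
\[
H(t)=\Psi^*(t)\big(F(\Psi_\delta(t))-\Psi(t)\big)+\delta^5
\]
is holomorphic near $Q_\delta$ and bounded on $Q_\delta$ independently of $k$. For real
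$t\in Q_\delta$,
\[
H(t)=\psi^*(t)\big(F(\Psi_\delta(t))-\psi(t)\big)+\delta^5+O(\delta^{11/2}).
\]
This has nonnegative real part, because $F$ takes values in $\cC$.

If $O$ is a small neighborhood of $\alpha$, then $\Psi_\delta(\delta O)\subset\delta B_0$ for
large $k$, so $\sup_{\delta O}|H|=o(\delta^3)$ by \eqref{balls}. Proposition~\ref{harnack} with
$\beta=ib$ now gives $H(i\delta b)=o(\delta^3)$. Finally, $W$ contains a ball about
$\Phi(e^{-\delta})=i\delta a+O(\delta^2)$ of radius comparable to $\delta$, so $dF=O(1/\delta)$
on the ball of half that radius. By \eqref{taylor}, $H(i\delta b)$ differs from the expression in
the statement by $O(\delta^4)$.
\end{proof}

\section{Proofs of Theorems~\ref{A}, \ref{corner} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
We keep the notation of \S\ref{ext}. For $\tau$ near $\tau_*$ we have $x(E_1(\tau))\in\G$, and
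$\Phi_\tau(e^{-s})\in W$ for $0<s<s_0$, with $s_0$ independent of $\tau$. For each such $\tau$, a
subsequence of $P_j\circ\Phi_\tau$ converges to a holomorphic map $G\colon\D\to\cC$, which equals
$F\circ\Phi_\tau$ on $\Phi_\tau^{-1}(W)$. By Propositions~\ref{transfer} and \ref{fix},
$G=\Phi_\tau$. Thus $F$ fixes all the points $\Phi_\tau(e^{-s})$.

As $s\to0$, the maps $\tau\mapsto s^{-1}\Phi_\tau(e^{-s})$ converge in $C^1$ to $iE_1$. The image
of $dE_1(\tau_*)$ spans $\C^N$ over $\C$. Hence, for a small fixed $s$, the points
$\Phi_\tau(e^{-s})$ cover a totally real submanifold of $W$ of dimension $N$. It follows that
$F=\id$ on $W$, and $f=\id$ by \eqref{F} and the identity principle.
\end{proof}

Theorem~\ref{A} follows by taking for $B_0$ a ball relatively compact in the given cone.

\begin{proof}[Proof of Theorem~{\rm\ref{corner}}]
Let $p=0$, $M=\{\rho_1=0\}$ and $V=\{\rho_1<0\}$, and let $U$ be the corner. The case $m=1$ is
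contained in Theorem~\ref{A}, so let $m\ge2$. We use \S\ref{discs} with $d=1$, $\xi=1$ and
$V=\{r>0\}$.

Every nonconstant $\Phi=\Phi_\tau$ has defect zero. Otherwise \eqref{nozero} gives a positive
$\mu\in D(\Phi)$. The function $\Re\big(\mu\theta(\Phi)(\Phi(0)-\Phi)\big)$ then has mean value
zero on $\partial\D$, although it is at least $c\mu|\Phi(0)-\Phi|^2$ because $\Phi(0)\in\cC$.
Moreover, such a disc sends $\D$ into $V$ by the strict convexity of $h$, and it is transversal
to $M$ at $1$ by \eqref{hopf}.

The forms $l_j=2\partial\rho_j(0)$, $j\ge2$, are independent on $\{z=0\}$. By
Lemma~\ref{family}, the map $\tau\mapsto(l_j\Phi_\tau'(1))_{j\ge2}\in\C^{m-1}$ is a submersion at
$0$. So for small $\eta>0$ there is $\tau_*=O(\eta)$ with $l_j\Phi'_{\tau_*}(1)=\eta$ for all
$j\ge2$. Let $T\subset T_0M$ be the tangent space of $\{\rho_1=\dots=\rho_m=0\}$ at $0$. Then
$E_1(\tau_*)\in T$, and $E_1$ is a submersion at $\tau_*$ by Proposition~\ref{rank}. Thus
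$\mathcal T=E_1^{-1}(T)$ is a manifold near $\tau_*$ and $E_1\colon\mathcal T\to T$ is a
submersion.

For $\tau\in\mathcal T$ close to $\tau_*$, the numbers $l_j\Phi'_\tau(1)$ are real and exceed
$\eta/2$. Also $\Phi_\tau'=O(\eta)$ and $\Phi_\tau''=O(\eta^2)$. Since
$|1-\zeta|^2\le2\Re(1-\zeta)$ in $\D$, we get for $j\ge2$
\[
\rho_j(\Phi_\tau(\zeta))\le-\tfrac\eta2\Re(1-\zeta)+O(\eta^2|1-\zeta|^2)
\le-\tfrac\eta4\Re(1-\zeta).
\]
So $\Phi_\tau(\D)\subset U$, and $\Phi_\tau(e^{-s})\to0$ nontangentially. For small $\eta$,
Proposition~\ref{fix} gives $f\circ\Phi_\tau=\Phi_\tau$. Since $T$ spans $\C^N$ over $\C$, we
conclude as in the preceding proof.
\end{proof}

\section{Proofs of Theorems~\ref{B} and \ref{Cex}}

In both constructions it is enough to check an inequality on the edge.

\begin{Lem}\label{edge}
Let $\G_U\ll\G_V$, where $\G_V$ is convex, and let $\gamma\in\G_V$. Let $X$ be a $C^1$ map into
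$\C^N$, defined on a convex set containing $M\cup U$ near $0$, with $X(0)=0$ and $dX(0)=0$.
Suppose that
\[
r(q+X(q))=\varrho(q)(\gamma+o(1)),\qquad \varrho(q)\ge0,\qquad M\ni q\to0 .
\]
Then $\id+X$ sends all points of $U$ near $0$ into $V$.
\end{Lem}

\begin{proof}
For $Z\in U$ put $q=Z-(ir(Z),0)\in M$. Then
\[
r(Z+X(Z))=\varrho(q)\gamma+r(Z)+o\big(\varrho(q)+|r(Z)|\big).
\]
Near $0$ the vectors $r(Z)/|r(Z)|$ stay in a compact subset of $\G_V$. By convexity the
right-hand side lies in a fixed cone $\G'\ll\G_V$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{B}}]
If $M$ is minimal at $p=0$, it is of finite type there and Theorem~\ref{A} applies. Otherwise
{\sc Nagano}'s theorem gives a real-analytic submanifold $S\subset M$ through $0$, of codimension
$e\ge1$, with $T^cM|_S\subset TS$. It is generic in a complex submanifold of codimension $e$, its
intrinsic complexification (see \cite{BER99} for both facts). Choose coordinates $z=(z',z'')$,
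$z''\in\C^e$, in which this complex submanifold is $\{z''=0\}$. Then $\pr S$ is a neighborhood of
$0$ in $\{x''=0\}$, so the last $e$ components of $h$ vanish for $x''=0$. Hence
$|y''|\le C|Z||x''|$ on $M$.

For $k\ge1$ the polynomial $\varphi=(\sum(z_j'')^2)^k$ therefore satisfies
$\Re\varphi\ge|\varphi|/2$ on $M$ near $0$. Take $\gamma\in\G_V$ and $X=(i\gamma\varphi,0)$. Then
$r(q+X(q))=\gamma\Re\varphi+o(|\varphi|)$ on $M$. By Lemma~\ref{edge}, $\id+X$ is the required germ.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{Cex}}]
{\em The edge.} In $\C^3$ put $r_1=y_1+x_1^4-|w|^2$ and $r_2=y_2-h_2(x_1,w)$, where
\[
h_2=2^{-1/2}e^{-1/s},\qquad s=\frac{x_1^4-|w|^2}{x_1^2},\qquad\text{in the cusp } |w|^2<x_1^4,
\]
and $h_2=0$ elsewhere. In the cusp we have $0<s\le x_1^2$, so every derivative of $h_2$ is
$O(h_2s^{-j})$ for some $j$. Hence $h_2$ is smooth, flat at $0$, and
\begin{equation}\label{grad}
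|dh_2|\le C\,h_2^{1/2}|x_1| .
\end{equation}
Near $0$ let
\[
M=\{r=0\},\qquad U=\{r_1>0,\ r_2>0\},\qquad V=\{2r_1+r_2>0,\ r_1+2r_2>0\}.
\]
Then $\G_U\ll\G_V$, and \eqref{outer} holds with $\xi=(1,1)$.

Suppose that $M$ is not minimal at $0$, and let $S$ be as in the definition. The space $T_0S$
contains the $w$-plane and, by taking a bracket, the $x_1$-axis. So $S$ is the graph $z_2=G$ of a
CR function on the strongly pseudoconvex hypersurface $\{r_1=0\}\subset\C^2$, and $\Im G=h_2$. On
the open part $y_1>0$ the function $G$ is real, hence locally constant. By {\sc Lewy}'s extension
theorem and boundary uniqueness, $G$ is constant near $0$. But $h_2$ is not. Thus $M$ is minimal
at $0$.

\smallskip
{\em The map.} Let $\theta_1=2\partial r_1=(4x_1^3-i)\,dz_1-2\bar w\,dw$ and
$A=(4z_1^3-i)^{-1}\partial_{z_1}$. On $M$,
\[
\theta_1\big(-\tfrac w2\partial_w-z_1^4A\big)=y_1+x_1^4-z_1^4\,\frac{4x_1^3-i}{4z_1^3-i}.
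\]
The right-hand side is real-analytic in $(x_1,y_1)$ and vanishes for $y_1=0$. It therefore equals
$y_1u(z_1)+O(y_1^2)$ with $u$ holomorphic and $u(0)=1$. For small $z_2\ne0$ with $y_2\ge0$ define,
using principal branches,
\begin{gather*}
\ell=-\frac1{\log(-iz_2)},\qquad \omega=-(-iz_2)^\alpha,\\
Y=-\frac1{u(z_1)}\big(\tfrac w2\partial_w+z_1^4A\big)+\ell z_1^2A,\qquad X=\omega Y .
\end{gather*}
The exponent $\alpha>2$ will be chosen below. We regard $X$ as a map into $\C^3$, extended by $0$
for $z_2=0$. It is $C^1$ on $\{y_2\ge0\}$ near $0$, holomorphic in $U$, not identically zero, and
$X=O(|Z|^{\alpha+1})$. So $f=\id+X$ has the required properties once we verify the hypothesis of
Lemma~\ref{edge} with $\gamma=(1,0)$. This is trivial where $z_2=0$. At the other points of $M$,
\begin{equation}\label{Lam}
\theta_1(Y)=\Lambda+O\big(y_1^2+|\ell y_1z_1|\big),\qquad \Lambda:=y_1+\ell x_1^2 .
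\end{equation}

\smallskip
{\em The sign.} We claim that, for $\alpha$ close to $2$ and some $c>0$,
\begin{equation}\label{sign}
\Re(\omega\Lambda)\ge c|\omega\Lambda|,\qquad |\Lambda|\ge c|\ell y_1|
\qquad\text{on $M$ near } 0 .
\end{equation}
Write $-iz_2=|z_2|e^{i\phi}$ with $|\phi|\le\pi/2$, and note that $\arg\ell\to0$ as $z_2\to0$.

If $y_1\ge0$, then $y_2=0$ and $\phi=\pm\pi/2$. The arguments of $\omega$ and $\Lambda$ are then
both small, and $|\Lambda|\ge y_1$. This gives \eqref{sign}.

If $y_1<0$, then $s=-y_1/x_1^2$ and $1/s=-\log(\sqrt2\,|z_2|\cos\phi)$. Hence
\[
\Lambda=|y_1|\,\ell\,\Big(\frac1s-\frac1\ell\Big)=|y_1|\,\ell\,T(\phi),\qquad
T(\phi)=-\log(\sqrt2\cos\phi)+i\phi .
\]
The function $|T|$ has a positive lower bound on $|\phi|<\pi/2$. Moreover
\[
\Re\big(-e^{2i\phi}T(\phi)\big)=\cos2\phi\,\log(\sqrt2\cos\phi)+\phi\sin2\phi>0,
\]
because both terms are nonnegative and they have no common zero. As $\phi\to\pm\pi/2$ we have
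$-e^{2i\phi}T/|T|\to1$. By compactness, $\Re(-e^{i\alpha\phi}T/|T|)$ has a positive lower bound
for $\alpha=2$, and hence for all $\alpha$ near $2$. This proves \eqref{sign}. We fix such an
$\alpha>2$.

\smallskip
{\em The error terms.} By the definition of $\Lambda$ and the second inequality in \eqref{sign},
\[
y_1^2\le|y_1\Lambda|+|\ell y_1|x_1^2=o(|\Lambda|),\qquad |y_1|+x_1^2\le C|\ell|^{-2}|\Lambda| .
\]
In particular \eqref{Lam} becomes $\theta_1(Y)=\Lambda+o(|\Lambda|)$. On $M$ we have
$|w|^2=y_1+x_1^4$, so $|Y|^2\le C(|y_1|+x_1^2)$. We also have $h_2\le|z_2|$ there. With
\eqref{grad} this gives
\[
|X|^2+|dh_2||X|\le C|\omega|\,|z_2|^{1/2}(|y_1|+x_1^2)=o(|\omega\Lambda|),
\]
since $|z_2|^{1/2}|\ell|^{-2}\to0$. As $X$ has no $z_2$-component, Taylor's formula yields
\[
r(q+X(q))=\big(\Re(\omega\Lambda),\,0\big)+o(|\omega\Lambda|),\qquad M\ni q\to0 .
\]
By the first inequality in \eqref{sign}, this is the hypothesis of Lemma~\ref{edge}.
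\end{proof}

\end{document}
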